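\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\co{\mathcal{O}}
\def\pu{{\mathbb{P}^1}}
\def\pd{{\mathbb{P}^2}}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Elliptic threefolds of Mordell-Weil rank 10: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Grassi and Weigand that Namikawa's
resolved fiber products are elliptic Calabi-Yau threefolds of Mordell-Weil rank
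$10$, with six fibers of Kodaira Type $IV$. We show that near these fibers the
threefold is one explicit family of plane cubics, whose equation displays both
the smoothness and the three concurrent lines. We read off the Mordell-Weil
group, over $\Z$, from the self-maps of an elliptic curve. The Picard number,
which is the input of the original proof, becomes a corollary. We also show that
the projections of a fiber product of rational elliptic surfaces have rank at
most $10$, with equality only for Namikawa's examples.
\end{abstract}

\maketitle

\section{Introduction}

The Mordell-Weil rank of an elliptic Calabi-Yau threefold counts the $U(1)$
factors in the gauge group of the associated F-theory model, so its possible
values matter both in geometry and in physics. For elliptic K3 surfaces the
values are $0,\dots,18$ \cite{Cox,Kuwata,Kloosterman}. For threefolds, bounds
were first predicted by physics \cite{LeeWeigand}, and the bound $28$ is proved
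in \cite{GMPSW}. The known examples lie well below it. Elkies \cite{Elkies}
described Weierstrass models of rank $10$, Grassi and Weigand \cite{GW} found
the first smooth Calabi-Yau threefolds of that rank, and Burek \cite{Burek} has
recently reached rank $12$ with a different construction.

The examples of \cite{GW} belong to Schoen's class of fiber products
\cite{Schoen,KK,MPT}. They were constructed by Namikawa \cite{Namikawa} and
studied further by Rossi \cite{Rossi}. One takes a rational elliptic surface $B$
with six cuspidal fibers and blows up two Weil divisors in $B\times_\pu B$; this
gives threefolds $X_i\to B$, $i\in\Z/6$. The main result of \cite{GW}
(Theorems 2.9 and 2.10 there) says that these smooth Calabi-Yau threefolds have
Mordell-Weil rank $10$, that the two divisors are independent sections, and that
the singular fibers are of Type $II$ except for six of Type $IV$.

The proof in \cite{GW} quotes from the deformation-theoretic papers
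\cite{Namikawa,Rossi} that $X_i$ is a smooth Calabi-Yau threefold of Picard
number $21$. The rank then comes from the Shioda-Tate-Wazir formula
\cite{Wazir}, and the fibers from a computation in local equations of the
resolution. We prove the whole statement, smoothness and the Calabi-Yau property
included, without these inputs. We use only the textbook facts listed in
Appendix \ref{app}.

In Section \ref{sec:construction} we recall the construction and compute the
Mordell-Weil group ({\it Theorem \ref{MW}}). A section is a map from the generic
fiber $E$ of $B\to\pu$ to itself, hence a point of $E$ plus an endomorphism, and
$10=8+2$. This splitting is classical. Its counterpart for divisors underlies
Schoen's description of the Picard group of a fiber product, to which the graphs
of isogenies contribute \cite{Schoen}.

In Section \ref{sec:geometry} we replace the two blow ups, and all their charts,
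by a single equation. Near a cusp $y^2=x^3$ of the discriminant, $X_i$ is the
family of plane cubics
\[
st(s-t)+x\big((1-\epsilon)s-(1-\epsilon^2)t\big)w^2=2y\,w^3,
\qquad \epsilon=e^{2\pi\sqrt{-1}/3}
\]
({\it Proposition \ref{cubic}}). Smoothness follows from the term linear in $y$,
and the Type $IV$ fiber is obtained by setting $x=y=0$
({\it Theorem \ref{description}}). The functions $s$ and $t$ are the ratios in
the classical simultaneous resolution of an $A_2$ singularity \cite{Brieskorn}.
Plane cubic models for fibrations with three sections are also familiar in
F-theory, see \cite{CKPT}. What we add is that Namikawa's resolution is itself
such a model, because the product of the ideals of his two divisors has only
three generators.

This completes the proof. The Hodge numbers follow
({\it Corollary \ref{hodge}}). In the last Section \ref{sec:schoen} we turn to
the conjecture in \cite{GW} that $10$ is the largest rank among Schoen
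threefolds, and prove it for the fibrations given by the two projections
({\it Proposition \ref{max}}). We do not revisit the height pairings, the
F-theory spectrum or the model over $\pd$ treated in the later sections of
\cite{GW}.

\section{The Namikawa construction and its Mordell-Weil group}
\label{sec:construction}

We work over $\C$. The Mordell-Weil group is the group of rational sections. A
smooth projective threefold $X$ is Calabi-Yau if $K_X\sim0$ and
$h^1(\co_X)=h^2(\co_X)=0$.

Let $r:B\to\pu$ be any rational elliptic surface with a zero section $O$ and six
fibers $C_1,\dots,C_6$ of Type $II$. In its Weierstrass equation
(Fact \ref{res}) the coefficient of $x$ has degree $4$ and six zeros, so it
vanishes. The equation is therefore
\[
y^2=x^3+b(\lambda),
\]
where $b$ is a sextic with simple zeros; we choose the coordinate $\lambda$ on
$\pu$ so that none of them is at infinity. The map $r$ is smooth except at the
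cusps $p_j\in C_j$, which are the six points with $x=y=0$. The automorphism
$\tau(x,y)=(\epsilon x,-y)$ of $B$ over $\pu$ has order $6$ and fixes $O$.

\begin{definition}[\cite{Namikawa}]\label{def}
Let $\bar X=B\times_\pu B$, with first projection $\bar\pi:\bar X\to B$ and zero
section $S_0=B\times_\pu O$. For $k\in\Z/6$ let $D_k\subset\bar X$ be the graph
of $\tau^k$. Let $\varphi_i:X_i\to\bar X$ be the blow up of $D_i$ followed by
the blow up of the strict transform of $D_{i+1}$, and put
$\pi_i=\bar\pi\circ\varphi_i$.
\end{definition}

The fibers of the flat map $\bar\pi$ are integral Weierstrass cubics, so
$\bar X$ and $X_i$ are integral projective threefolds.

\begin{lemma}\label{away}
Outside the six points $P_j=(p_j,p_j)$ the threefold $\bar X$ is smooth and
$\varphi_i$ is an isomorphism.
\end{lemma}

\begin{proof}
At any other point $(p,q)\in\bar X$ the map $r$ is smooth at $p$ or at $q$. So
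one of the two projections to the smooth surface $B$ is smooth at $(p,q)$. On a
smooth variety divisors are Cartier, and blowing them up changes nothing.
\end{proof}

In particular $S_0$ lifts to a section of $\pi_i$, and the strict transform
$D^i_k\subset X_i$ of each graph $D_k$ is a rational section.

\begin{lemma}\label{split}
For elliptic curves $E_1,E_2$ over a field $K$ of characteristic $0$,
\[
E_2\big(K(E_1)\big)=E_2(K)\oplus\Hom_K(E_1,E_2).
\]
\end{lemma}

\begin{proof}
A point of $E_2$ over $K(E_1)$ is a rational map $g:E_1\dashrightarrow E_2$
defined over $K$. By Fact \ref{ell} it is a morphism, and it is uniquely the sum
of a constant $g(0)$ and a homomorphism $g-g(0)$.
\end{proof}

\begin{thm}\label{MW}
For every $i$,
\[
\MW(X_i/B)=\MW(B/\pu)\oplus\Z D^i_i\oplus\Z D^i_{i+1}\simeq\Z^{10}.
\]
\end{thm}

\begin{proof}
Let $E$ be the generic fiber of $r$, an elliptic curve over $K=\C(\lambda)$. The
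function field of $B$ is $K(E)$, and the generic fiber of $\pi_i$ is the base
change of $E$ to this field. By Lemma \ref{split},
\[
\MW(X_i/B)=E(K)\oplus\End_K(E),
\]
and $D^i_k$ corresponds to the endomorphism $\tau^k$.

All fibers of $r$ are irreducible, so $E(K)=\MW(B/\pu)$ is the quotient of
$\Pic(B)\simeq\Z^{10}$ by the span of $O$ and the fiber class $f$
(Fact \ref{res}). This span is unimodular, as $f^2=0$ and $f\cdot O=1$. Hence
$E(K)\simeq\Z^8$.

The ring $\End_K(E)$ lies in an order of a field of degree at most $2$
(Fact \ref{ell}). It contains the primitive sixth root of unity $\tau$, and
$\Z[\tau]$ is the maximal order of $\Q(\sqrt{-3})$. Hence
$\End_K(E)=\Z[\tau]=\Z\tau^i\oplus\Z\tau^{i+1}$.
\end{proof}

\section{The geometry of the fibration}\label{sec:geometry}

\subsection{The resolution as a family of plane cubics}

The automorphism $\mathrm{id}\times\tau$ of $\bar X$ commutes with $\bar\pi$ and
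sends $D_k$ to $D_{k+1}$. So the six $X_i$ are isomorphic over $B$, and it is
enough to study $X=X_1$, with $\varphi=\varphi_1$ and $\pi=\pi_1$.

Let $U$ be the open subset $db/d\lambda\neq0$ of the affine surface
$y^2=x^3+b(\lambda)$. It contains all six cusps, and $x,y$ give local
coordinates at each of its points. Write $x',y'$ for the coordinates on the
second factor of $\bar X$, and set
\[
\ell_k=x'-\epsilon^kx,\qquad m_k=y'-(-1)^ky.
\]
Then $\bar\pi^{-1}(U)\setminus S_0$ is the hypersurface $y'^2-y^2=x'^3-x^3$ in
$U\times\A^2$, that is
\begin{equation}\label{eq:sing}
m_1m_2=\ell_0\ell_1\ell_2 .
\end{equation}
Over $U$ the graph $D_k$ misses $S_0$ and has ideal $(\ell_k,m_k)$.

\begin{proposition}\label{cubic}
The map $\psi=[m_1/\ell_1:m_2/\ell_2:1]$ is an isomorphism over $U$ from
$\pi^{-1}(U)$ onto the hypersurface $Y\subset U\times\pd$ given, in coordinates
$[s:t:w]$ on $\pd$, by
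\begin{equation}\label{eq:cubic}
st(s-t)+x\big((1-\epsilon)s-(1-\epsilon^2)t\big)w^2=2y\,w^3 .
\end{equation}
This hypersurface is smooth.
\end{proposition}

\begin{proof}
{\it $Y$ is smooth and irreducible.} Where $w\neq0$, the derivative of
\eqref{eq:cubic} in $y$ is nonzero. Where $w=0$, the derivatives in $s$ and $t$
do not both vanish, because $st(s-t)$ has no repeated factor. Moreover $Y$ is
connected, since $U$ and all the fibers of the proper map $Y\to U$ are.

{\it $\psi$ is birational onto $Y$.} Put $s=m_1/\ell_1$ and $t=m_2/\ell_2$. By
\eqref{eq:sing} we have $st=\ell_0$, so
\begin{equation}\label{eq:inverse}
x'=x+st,\qquad \ell_k=st+(1-\epsilon^k)x,\qquad y'=y+t\ell_2 .
\end{equation}
The identity $s\ell_1-t\ell_2=m_1-m_2=2y$ is now \eqref{eq:cubic} with $w=1$.
Thus $\psi$ maps into the irreducible threefold $Y$, and \eqref{eq:inverse}
gives its inverse.

{\it $\psi$ is a morphism.} The functions $\ell_1,m_1,\ell_2,m_2$ are
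independent linear forms in $x,y,x',y'$. So $D_1$ and $D_2$ meet transversally
in the fourfold $U\times\A^2$, and the scheme-theoretic preimage of $D_2$ under
the blow up of $D_1$ is its strict transform. By Fact \ref{blow},
$\pi^{-1}(U)\setminus S_0$ is therefore the blow up of \eqref{eq:sing} along
\[
(\ell_1,m_1)\cdot(\ell_2,m_2)=(m_1\ell_2,\ \ell_1m_2,\ \ell_1\ell_2);
\]
the fourth generator $m_1m_2$ is a multiple of $\ell_1\ell_2$ by
\eqref{eq:sing}. This blow up is the closure of the graph of
$[m_1\ell_2:\ell_1m_2:\ell_1\ell_2]=\psi$. Hence $\psi$ is regular off $S_0$,
and it is injective on each fiber of $\varphi$. Along $S_0$ the functions
$1/x'$, $1/y'$ and $x'/y'$ are regular and vanish, as on any Weierstrass model.
So
\[
\psi=\left[\frac{1+y/y'}{1-\epsilon x/x'}:
\frac{1-y/y'}{1-\epsilon^2x/x'}:\frac{x'}{y'}\right]
\]
is regular there as well.

{\it $\psi$ is an isomorphism.} A curve contracted by $\psi$ lies in a fiber of
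$\pi$ and, as we just saw, is not contracted by $\varphi$. So $\varphi$ maps it
onto a fiber of $\bar\pi$, on which $m_1/\ell_1$ would then be constant. This is
impossible, since an irreducible plane cubic does not lie in a line. Thus $\psi$
is proper and birational with finite fibers, and $Y$ is smooth. We conclude by
Fact \ref{zmt}.
\end{proof}

\subsection{Singular fibers, the Calabi-Yau property, Hodge numbers}

\begin{thm}\label{description}
For every $i$ the following hold.
\begin{enumerate}
\item The discriminant of $\pi_i$ is supported on the disjoint cuspidal curves
$C_1,\dots,C_6$. The fiber over each point of $C_j\setminus\{p_j\}$ is a
cuspidal cubic (Type $II$).
\item The fiber over $p_j$ is a union of three distinct concurrent lines in a
plane (Type $IV$). They are the strict transform of $\bar\pi^{-1}(p_j)$ and the
exceptional curves of the first and of the second blow up.
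\item $X_i$ is a smooth Calabi-Yau threefold, $\varphi_i$ is a small projective
resolution, and $\pi_i$ is flat.
\end{enumerate}
\end{thm}

\begin{proof}
We may take $i=1$.

(1) By Lemma \ref{away}, the fiber over a point $q\neq p_1,\dots,p_6$ is a copy
of the fiber of $r$ through $q$.

(2) Setting $x=y=0$ in \eqref{eq:cubic} gives $st(s-t)=0$. By
\eqref{eq:inverse}, on this fiber $\varphi$ is the map $(x',y')=(st,st^2)$. So
the line $s=t$ normalizes the cuspidal cubic, while the lines $t=0$ and $s=0$ go
to $P_j$. The first blow up is the closure of the graph of $s=m_1/\ell_1$. Hence
the line $t=0$ maps isomorphically to its exceptional curve, and the line $s=0$
is contracted by the second blow up.

(3) By Lemma \ref{away} and Proposition \ref{cubic}, $X$ is smooth and is,
locally over $B$, a family of plane cubics; in particular $\pi$ is flat. By (2)
the exceptional locus of $\varphi$ consists of twelve curves.

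The divisor $\bar X\subset B\times B$ is the pull-back of the diagonal of
$\pu\times\pu$, so it is anticanonical because $K_B=-f$. By adjunction $K_X$ is
trivial off the twelve curves, hence trivial.

The Albanese map of $X$ contracts a cuspidal fiber, which is a rational curve.
It therefore contracts every fiber of $\pi$, since the fibers are connected and
numerically equivalent. It also contracts the rational surface $S_0$, which
meets every fiber. So it is constant and $h^1(\co_X)=0$. Serre duality gives
$h^2(\co_X)=0$.
\end{proof}

Theorems \ref{MW} and \ref{description} contain Theorems 2.9 and 2.10 of
\cite{GW}. The invariants quoted there from \cite{Namikawa,Rossi} are now a
consequence.

\begin{corollary}\label{hodge}
$h^{1,1}(X_i)=\rho(X_i)=21$, $\chi_{top}(X_i)=36$ and $h^{2,1}(X_i)=3$.
\end{corollary}

\begin{proof}
All fibers of $\pi_i$ are curves and all but six are integral. So a prime
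divisor which does not dominate $B$ is a pull-back, and restriction to the
generic fiber gives an exact sequence
\[
0\to\Pic(B)\to\Pic(X_i)\to\Z\oplus\MW(X_i/B)\to0 .
\]
Thus $\rho=10+1+10$, and $h^{1,1}=\rho$ since $h^2(\co_{X_i})=0$. Smooth fibers
do not contribute to $\chi_{top}$. Each $C_j\setminus\{p_j\}\simeq\A^1$
contributes $2$ and each $p_j$ contributes $4$, for a total of $36$. Finally
$\chi_{top}=2(h^{1,1}-h^{2,1})$.
\end{proof}

\section{Comparison with the other Schoen threefolds}\label{sec:schoen}

Lemma \ref{split} involves only generic fibers, so it applies to every fiber
product, whatever its singularities. For the fiber square of a general rational
elliptic surface it gives $8+1=9$, the largest rank found in \cite{MPT}.

\begin{proposition}\label{max}
Let $B_1$ and $B_2$ be rational elliptic surfaces with section. An elliptic
fibration birationally equivalent to $B_1\times_\pu B_2\to B_1$ has Mordell-Weil
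rank at most $10$. Equality holds if and only if $B_1$ and $B_2$ are isomorphic
over $\pu$ and have six fibers of Type $II$.
\end{proposition}

\begin{proof}
Let $E_1,E_2$ be the generic fibers, over $K=\C(\lambda)$. The Mordell-Weil
group is $E_2(K)\oplus\Hom_K(E_1,E_2)$. The first summand has rank at most $8$.
The second is zero or has the same rank as $\End_K(E_2)$, which is at most $2$.
This proves the bound, and Theorem \ref{MW} gives the ``if'' part.

Suppose the rank is $10$. Then all fibers of $B_2$ are irreducible and $E_2$ has
complex multiplication. So $j(E_2)$ is constant and no fiber is nodal. As
$\chi_{top}(B_2)=12$, there are six fibers of Type $II$, and $E_2$ is the curve
$E:y^2=x^3+b$ of Section \ref{sec:construction}. Also $E_1$ is $K$-isogenous to
$E$, so $E_1\simeq E/G$ for a finite Galois-stable subgroup $G$.

Let $\beta^6=b$. The nonzero torsion points of $E$ are
$(\beta^2x_0,\beta^3y_0)$, where $(x_0,y_0)$ is a torsion point of the complex
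curve $y^2=x^3+1$. Since $b$ has a simple zero, $K(\beta)/K$ has degree $6$. Its
automorphism $\beta\mapsto-\epsilon^2\beta$ acts on the torsion points as
$\tau$. Hence $G$ is a finite $\Z[\tau]$-submodule of
$E_{tors}\simeq\Q(\tau)/\Z[\tau]$. Since $\Z[\tau]$ is a principal ideal domain,
$G$ is the kernel of an element of $\Z[\tau]$. So $E_1\simeq E$ over $K$, and
$B_1\simeq B_2$ by uniqueness of the relatively minimal model.
\end{proof}

A Schoen threefold may carry elliptic fibrations other than its two projections.
We make no claim about those.

\appendix

\section{Background results}\label{app}

Elliptic surfaces are taken to be smooth and relatively minimal.

\begin{fact}[{\cite[Chapters 5--7]{SS}}]\label{res}
A rational elliptic surface $B\to\pu$ with zero section $O$ and fiber class $f$
has a minimal Weierstrass equation $y^2=x^3+ax+b$, with $a\in H^0(\co_\pu(4))$
and $b\in H^0(\co_\pu(6))$. A fiber is of Type $II$ exactly when $a$ vanishes
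there and $b$ has a simple zero. One has $K_B=-f$, $\Pic(B)\simeq\Z^{10}$ and
$\chi_{top}(B)=12$. The group $\MW(B/\pu)$ is the quotient of $\Pic(B)$ by the
span of $O$ and the components of the fibers. Its rank is at most $8$, with
equality exactly when all fibers are irreducible.
\end{fact}

\begin{fact}[{\cite[II.2.1, III.4.8, III.9.4, C.11]{Silverman}}]\label{ell}
A rational map between elliptic curves is a morphism, and it is a homomorphism
if it preserves the origins. In characteristic $0$ the endomorphism ring over
the algebraic closure is $\Z$ or an order in an imaginary quadratic field. In
the second case the $j$-invariant is an algebraic number.
\end{fact}

\begin{fact}[{\cite[Tag 080A]{Stacks}, \cite[IV.2]{EH}}]\label{blow}
Blowing up an ideal $I$ and then the inverse image of an ideal $J$ is the same
as blowing up $IJ$. The blow up of an integral affine variety $V$ along a
nonzero ideal $(g_0,\dots,g_n)$ is the closure in $V\times\mathbb{P}^n$ of the
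graph of $[g_0:\dots:g_n]$.
\end{fact}

\begin{fact}[Zariski's Main Theorem]\label{zmt}
A proper birational morphism with finite fibers from an integral variety to a
normal variety is an isomorphism.
\end{fact}

\end{document}
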